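\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\kbar}{{\overline k}}
\newcommand{\kk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Disc}{Disc}
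\DeclareMathOperator{\Alb}{Alb}

\title{Ramification and cyclic points on curves of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viray and Vogt proved that total ramification is often unlikely on a curve of rank \(0\), and deduced that such a curve, if pointless, has finitely many cyclic points of each large prime degree. We extend both results to positive rank, and the first from total ramification to ramification with up to \(g-1\) geometric places. Our finiteness theorem covers every pointless curve of genus \(g\geq2\), apart from certain curves with totally split Jacobian. It also covers \(p\)-adically open sets of curves that have rational points. The proofs use the recently announced proofs of the abelian Zilber--Pink conjecture and of Vojta's conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Let \(C\) be a nice (smooth, projective, geometrically integral) curve of genus \(g\geq 2\) over a number field \(k\), with Jacobian \(J\) and index \(\iota\). Which number fields occur as residue fields \(\kk(x)\) of closed points of \(C\)? Viray and Vogt~\cite{VV} found a constraint on their ramification when \(J(k)\) is finite. We study what becomes of this constraint when \(J(k)\) is infinite, and how far it extends beyond total ramification.

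For a closed point \(x\) and a finite place \(v\) of \(k\), put
\[
r_v(x):=\sum_{w\mid v}[\F_w:\F_v],
\]
where \(w\) runs over places of \(\kk(x)\). Thus \(r_v(x)=1\) exactly when \(v\) is totally ramified.

We use three statements whose proofs were announced in 2026: the abelian Zilber--Pink conjecture (ZP), Vojta's inequality (V), and its consequence, the Bombieri--Lang conjecture (BL). They are recalled in Section~\ref{sec:inputs}, and each result is marked with those it needs.

\begin{theorem}[uses (ZP) if \(r\geq2\); part (2) uses (V)]\label{thm:main}
Let \(r\geq 1\). Suppose that no \(k\)-rational divisor of degree \(\iota\) is linearly equivalent over \(\kbar\) to a divisor, effective or not, supported on at most \(r\) points. If \(r\geq 2\), suppose also that
\begin{equation}\label{eq:star}
\text{\(J_\kbar\) has no repeated simple factor of dimension \(\leq r\), or \(C_\kbar\) has gonality \(>2r\).}
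\end{equation}
Then there is a positive integer \(m\) such that the following hold for all \(n=d\iota\) with \(\gcd(d,m)=1\).
\begin{enumerate}
\item For every divisor \(D\) of degree \(n\), only finitely many places \(v\) satisfy \(r_v(x)\leq r\) for some closed point \(x\in|D|\). If \(J\) has rank \(0\), the same holds with \(x\) ranging over all points of degree \(n\).
\item Suppose that every abelian subvariety of \(J\) over \(k\) of dimension at most \(r+1\) has rank \(0\). Then for each \(\epsilon>0\) there is a constant \(c\) such that every point \(x\) of degree \(n\) satisfies
\[
\prod_{v\,:\,r_v(x)\leq r}\#\F_v\;\leq\; c\,|\Disc\kk(x)|^{\epsilon}.
\]
\end{enumerate}
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}
\item[(i)] The case \(r=1\) and rank \(0\) of part (1) is \cite[Theorem 1.1]{VV}.
\item[(ii)] The conclusion of (1) fails for \(r=g\), while the hypothesis on divisors can hold with \(r=g-1\) (Section~\ref{sec:sharp}).
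\item[(iii)] If \(J\) is simple, the extra hypothesis of (2) holds for all \(r\leq g-2\), whatever the rank.
\end{enumerate}
\end{remarks}

A closed point is \emph{cyclic} if its residue field is a cyclic extension of \(k\). By \cite[Corollary 1.2]{VV}, a pointless curve of rank \(0\) has finitely many cyclic points of each large prime degree. We remove the rank hypothesis outside a small class of curves.

\begin{definition}
The curve \(C\) is \emph{exceptional} if \(J\) contains an elliptic curve over \(k\) of positive rank and, in addition, either \(J_\kbar\) is isogenous to a power of an elliptic curve with complex multiplication, or \(g=2\) and \(\End(J_\kbar)\) has rank at least \(3\).
\end{definition}

In particular \(C\) is not exceptional if \(J\) has rank \(0\), or is simple, or is not geometrically isogenous to a product of elliptic curves.

\begin{theorem}[uses (BL)]\label{thm:cyclic}
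Suppose that \(C\) is not exceptional, and let \(\ell\) be a sufficiently large prime. Then all but finitely many cyclic points of degree \(\ell\) are linearly equivalent to \(\ell P\) for some \(P\in C(k)\). In particular, if \(C(k)=\emptyset\), there are finitely many cyclic points of degree \(\ell\).
\end{theorem}

The linear systems \(|\ell P|\) need a different idea, since total ramification occurs in them at almost every place. One place of suitable bad reduction is enough to control them.

\begin{theorem}[uses (BL)]\label{thm:pointed}
Suppose that, at some place of residue characteristic \(p\), the stable reduction of \(C\) has two components that lie on a common cycle of the dual graph and whose normalizations have \(p\)-rank at least \(2\). Then \(C\) has finitely many cyclic points of degree \(\ell\) for every sufficiently large prime \(\ell\).
\end{theorem}

Nothing is assumed here about \(C(k)\) or \(J(k)\), and the hypothesis persists over every finite extension of \(k\). Example~\ref{ex:pointed} gives such curves in each genus \(g\geq5\). We expect the conclusion for every curve of genus at least \(2\). We do not prove it for exceptional curves or for general curves with a rational point.

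Our last result gives the exact threshold in rank \(0\). It also shows that \cite[Theorem 1.1]{VV} cannot be carried over verbatim to positive rank.

\begin{theorem}[part (1) uses (ZP)]\label{thm:sharp}
For \(n\geq 2g+1\) divisible by \(\iota\), let \(\rho(n)\) be the least \(r\) such that infinitely many \(v\) satisfy \(r_v(x)\leq r\) for some point \(x\) of degree \(n\). Then \(\rho(n)\leq g\), and the following hold.
\begin{enumerate}
\item If \(J\) has rank \(0\) and \(J_\kbar\) has no repeated simple factor, then there is an integer \(M\geq1\) such that \(\rho(n)\) depends only on \(\gcd(n,M)\) for large \(n\).
\item If \(g=2\), \(\iota=1\) and \(J\) has positive rank, then \(\rho(n)=1\) for all \(n\geq5\).
\end{enumerate}
\end{theorem}

\subsection{Related work}

\subsubsection{Recent Diophantine results}\label{sec:inputs}
For a subvariety \(W\) of an abelian variety, let \(\langle W\rangle\) be the smallest torsion coset containing \(W\), and put \(\delta(W)=\dim\langle W\rangle-\dim W\). A subvariety \(W\subset X\) is \emph{optimal} if every subvariety of \(X\) strictly containing \(W\) has larger \(\delta\).
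\begin{itemize}
\item[(ZP)] A subvariety \(X\) of an abelian variety over \(\overline\Q\) has finitely many optimal subvarieties.
\item[(V)] Let \(X/k\) be smooth, projective and geometrically integral, let \(H\) be ample, and fix \(n\geq1\) and \(\epsilon>0\). Then all points \(y\) of degree at most \(n\) outside a proper closed subset satisfy
\[
h_{K_X}(y)\leq \frac{\log|\Disc k(y)|}{[k(y):\Q]}+\epsilon h_H(y)+O(1).
\]
\item[(BL)] On a positive-dimensional variety of general type over a number field, the rational points are not Zariski dense.
\end{itemize}
Statement (ZP) is the main theorem of \cite{OAI1}, in the equivalent form given by \cite[Lemma 2.7]{HP}. For curves \(X\) it is a theorem of Habegger and Pila \cite{HP} (see \cite[Corollary 1.6]{BD}), and we leave that case unmarked. Statement (V) is a case of \cite[Theorem A]{OAI2}, in the form recorded in \cite{ZZ}. Another proof has been announced by Alp\"oge and a collaborator (see \cite{Levin}).

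The papers \cite{OAI1,OAI2} are preprints, and we use only their statements. A reader who prefers not to rely on them should regard the marked results as conditional.

\subsubsection{Splitting profiles}
With (ZP), the conditional \cite[Theorem 1.8]{VV} becomes a theorem. It omits the profiles in a finite union of subgroups, whereas Theorem~\ref{thm:main} treats all profiles of the given degree with \(r_v\leq r\). For \(r=2\) the relevant unlikely intersections are close to those of Barroero, Dill and K\"uhne \cite{BDK}. Part (2) uses Silverman's observation \cite{Silverman} that Vojta's inequality on a blowup bounds greatest common divisors. Levin \cite{Levin} proves such bounds for abelian surfaces by classical methods.

\subsubsection{Cyclic points}
Mazur and Rubin \cite{MR} construct many cyclic extensions over which a curve acquires no new points. Freitas, Kraus and Siksek \cite{FKS} use total ramification to study the unit equation over cyclic fields. Rawson \cite{Rawson} showed that the variety parametrizing cyclic points of degree at least \(3\) is of general type, so that (BL) gives non-density. Finiteness requires control of all its subvarieties, which is the subject of Sections~\ref{sec:cyclic} and~\ref{sec:pointed}. Degenerate reduction was used in a different way to restrict residue fields by P\'al \cite{Pal}.

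\subsection{Outline}
Section~\ref{sec:support} determines the degrees of the rational divisor classes that have small support. Section~\ref{sec:ramification} deduces Theorems~\ref{thm:main} and~\ref{thm:sharp}. In Section~\ref{sec:cyclic} we show that infinitely many cyclic points outside the systems \(|\ell P|\) would come from a cyclic cover of an elliptic curve or an abelian surface, and we exclude these covers. Section~\ref{sec:pointed} treats \(|\ell P|\) by \(p\)-adic Hodge theory.

\subsection{Notation}
Subvarieties are closed and irreducible, and a \emph{coset} is a translate of an abelian subvariety. We write \(\Gal_K\) for the absolute Galois group of \(K\). The classes of \(k\)-rational divisors form the finitely generated group \(\Pic(C)\subset\Pic_C(k)\). Define \(j\colon\Pic_C\to J\) by \(j(D)=(2g-2)D-(\deg D)K_C\), and let \(\hat h(D)\) be the N\'eron--Tate height of \(j(D)\) for a fixed ample symmetric line bundle. For \(\be\in\Z^s\), put \(\deg\be=\sum e_i\) and let \([\be]\colon C^s\to\Pic_C^{\deg\be}\) send \((y_i)\) to \(\sum e_iy_i\). We write \(nC\) for the curve \([n](C)\).

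\section{Divisor classes with small support}\label{sec:support}

Let \(Z_{n,r}\subset\Pic^n_C\) be the union of the images \([\be](C^s)\) over all \(s\leq r\) and all \(\be\in\Z^s_{>0}\) of degree \(n\). Put
\[
N_r:=\{n\geq1: Z_{n,r}\cap\Pic(C)\neq\emptyset\}.
\]

\begin{theorem}[uses (ZP) if \(r\geq2\)]\label{thm:degrees}
Suppose that \(r=1\) or that \eqref{eq:star} holds. Then there are positive integers \(m_1,\dots,m_t\) such that \(N_r\) is a cofinite subset of \(\bigcup_i m_i\Z_{>0}\). Each \(m_i\) is the degree of a divisor that is supported on at most \(r\) geometric points and whose class lies in \(\Pic(C)\).
\end{theorem}

\subsection{Subgroups of finite rank}
The device of adjoining generators as extra coordinates is taken from Pink \cite{Pink}.

\begin{lemma}[uses (ZP) if \(\dim X\geq2\)]\label{lem:ZP}
Let \(X\) be a subvariety of an abelian variety \(A/\kbar\), and let \(\Gamma\subset A(\kbar)\) be a subgroup of finite rank. There is a finite set \(\mathcal Z\) of subvarieties of \(X\) with the following property. If \(\psi\colon A\to A'\) is a homomorphism of abelian varieties and \(y\in X\) satisfies \(\psi(y)\in\psi(\Gamma)\), then \(y\) lies on some \(Z\in\mathcal Z\) for which \(\psi(Z)\) is a coset.
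\end{lemma}

\begin{proof}
Let \(\gamma=(\gamma_1,\dots,\gamma_u)\in\Gamma^u\) give a basis of \(\Gamma\otimes\Q\). Let \(\mathcal Z\) be the finite set of \(Z\) such that \(Z\times\{\gamma\}\) is optimal in \(X'=X\times\{\gamma\}\subset A^{1+u}\).

Given \(y\) and \(\psi\), choose integers \(N\geq1\) and \(a_i\) such that the homomorphism \(\Psi(z,z_1,\dots,z_u)=\psi(Nz-\sum a_iz_i)\) vanishes at \((y,\gamma)\). Let \(W\) be a component of \(X'\cap\ker\Psi\) through this point. Choose an optimal \(Z'=Z\times\{\gamma\}\) containing \(W\) with \(\delta(Z')\leq\delta(W)\). Then \(W\) is a component of a fiber of \(\Psi|_{Z'}\), and \(\langle W\rangle\subset\langle Z'\rangle\cap\ker\Psi\). Hence
\[
\dim\Psi(Z')\geq\dim Z'-\dim W\geq\dim\langle Z'\rangle-\dim\langle W\rangle\geq\dim\Psi(\langle Z'\rangle).
\]
So \(\Psi(Z')=\Psi(\langle Z'\rangle)\) is a coset. Thus \(N\psi(Z)\) is a coset, and so is \(\psi(Z)\).
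\end{proof}

Embed \(C_\kbar\) in \(J_\kbar\) using a point \(y_0\in C(\kbar)\). Let \(\Gamma_0\subset J(\kbar)\) consist of the points with a positive multiple in \(\{D-(\deg D)y_0: D\in\Pic_C(k)\}\). It is a divisible group of finite rank.

\begin{cor}\label{cor:finite}\hfill
\begin{enumerate}
\item For large primes \(\ell\), every \(k\)-point of \(\ell C\) has the form \(\ell P\) with \(P\in C(k)\).
\item If \(g\geq3\), the set \(\mathcal F\) of \(y\in C(\kbar)\) such that \(ny\in\Pic_C(k)+E_1(\kbar)\) for some \(n\geq1\) and some elliptic curve \(E_1\subset J\) is finite.
\end{enumerate}
\end{cor}

\begin{proof}
For (2), apply Lemma~\ref{lem:ZP} to \(C\subset J\) and \(\Gamma_0\), with \(\psi\) equal to \(n\) times the projection to \(J/E_1\). The curve \(\psi(C)\) generates an abelian variety of dimension at least \(2\), so it is not a coset. Hence \(\{y\}\in\mathcal Z\).

The same argument with \(E_1=0\) and \(g\geq2\) shows that only finitely many \(y\) have finite order modulo \(\Pic_C(k)\). If \(\ell\) exceeds these orders and \(\ell y\) is rational, then \(y\) is a \(k\)-point of \(C\subset\Pic^1_C\).
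\end{proof}

\subsection{Proof of Theorem~\ref{thm:degrees}}
Apply Lemma~\ref{lem:ZP} to \(C^s\subset J^s\) and \(\Gamma_0^s\) for each \(s\leq r\). We obtain finitely many subvarieties \(Z\subset C^s\) such that every \(n\in N_r\) is the degree of some \(\be^0\in\Z^s_{>0}\) satisfying
\begin{equation}\label{eq:coset}
[\be^0](Z)=D+B
\end{equation}
for one of these \(Z\), some \(D\in\Pic(C)\), and some abelian subvariety \(B\subset J_\kbar\).

We claim that only finitely many \(B\) occur. If \(r=1\), then \(B=0\). Under the first condition in \eqref{eq:star}, there are only finitely many abelian subvarieties of dimension at most \(r\). Under the second, we show that \(B=0\). Otherwise the locus \([\be^0]y+[\be^0]y'=2D\) in \(C^{2s}\) contains an irreducible curve. Merge the coordinates that agree identically on this curve, adding their positive weights. A tangent vector at a general point then gives a linear relation among the canonical images of at most \(2r\) distinct points of \(C\). By Riemann--Roch the gonality is at most \(2r\), a contradiction.

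Now fix one of the finitely many pairs \((Z,B)\), together with a positive \(\be^0\) satisfying \eqref{eq:coset}. The set
\[
\Lambda=\{\be\in\Z^s:[\be](Z)\subset D+B\text{ for some }D\in\Pic(C)\}
\]
is a subgroup. Write \(\deg\Lambda=m_\Lambda\Z\) with \(m_\Lambda>0\). These integers will be the \(m_i\). By \eqref{eq:coset}, each element of \(N_r\) is divisible by one of them.

Choose a smooth point \(z\in Z\) at which \(d[\be^0]\colon T_zZ\to\operatorname{Lie}B\) is surjective. The differential of \([\be]\) at \(z\) is linear in \(\be\in\Lambda\). A maximal minor therefore gives a homogeneous polynomial \(R\) on \(\Lambda\) with \(R(\be^0)\neq0\) (take \(R=1\) if \(B=0\)). Whenever \(R(\be)\neq0\), the image \([\be](Z)\) is a whole coset \(D+B\), and so meets \(\Pic(C)\).

Let \(\mathbf b_1,\dots,\mathbf b_u\) be a basis of the degree \(0\) part of \(\Lambda\), and let \(\mathbf a\in\Lambda\) have nonzero degree. By homogeneity, \(R\) is not identically zero on the affine hyperplane of vectors of degree \(\deg\mathbf a\). So it is nonzero at one of the points \(\mathbf a+\sum c_i\mathbf b_i\) with integers \(0\leq c_i\leq\deg R\). Taking \(\deg\mathbf a=m_\Lambda\) proves the last assertion of the theorem.

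Finally, every large multiple \(n\) of \(m_\Lambda\) is the degree of some \(\mathbf a=q\be^0+\mathbf a'\), with \(q\) large and \(\mathbf a'\) in a fixed finite subset of \(\Lambda\). All the points above then have positive coordinates, so \(n\in N_r\).\qed

\section{Relating ramification to divisor classes}\label{sec:ramification}

Let \(\mathcal C\) be a smooth proper model of \(C\) over some ring of \(S\)-integers. If \(x\) has degree \(n\) and \(v\notin S\), the reduction of \(x\) at \(v\) is an effective divisor supported on at most \(r_v(x)\) geometric points. Thus, as in \cite[Lemma 3.1]{VV}, if \(r_v(x)\leq r\), then \([x]\) reduces at \(v\) into the closure of \(Z_{n,r}\) in \(\Pic^n_{\mathcal C}\).

\subsection{Proof of Theorem~\ref{thm:main}}
The integers \(m_i\) of Theorem~\ref{thm:degrees} are multiples of \(\iota\), and by hypothesis none equals \(\iota\). Put \(m=\prod(m_i/\iota)\). If \(\gcd(d,m)=1\), then \(n=d\iota\notin N_r\). So each \(D\in\Pic^n(C)\) lies outside \(Z_{n,r}\), and reduces into its closure at only finitely many places. This proves (1), since \(\Pic^n(C)\) is finite in rank \(0\).

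For (2), let \(\nu(D)\) be the sum of \(\log\#\F_v\) over these places. We claim that for each \(\epsilon>0\),
\begin{equation}\label{eq:gcd}
\nu(D)\leq\epsilon\hat h(D)\quad\text{for all but finitely many }D\in\Pic^n(C).
\end{equation}
Suppose not. By Faltings's theorem \cite{Fal94}, the counterexamples contain a Zariski dense subset of a coset \(V=D_0+B\), where \(B\) is defined over \(k\) and has positive rank. Then \(\dim B\geq r+2\), so \(Z'=Z_{n,r}\cap V\) has codimension at least \(2\) in \(V\).

Choose a birational morphism \(\beta\colon V'\to V\), with \(V'\) smooth and projective, that is an isomorphism outside \(Z'\) and for which \(\beta^{-1}(Z')\) is a divisor. Since \(K_V=0\), the class \(K_{V'}\) contains an effective divisor with support \(\beta^{-1}(Z')\). Away from finitely many places, the closures of \(Z_{n,r}\) and \(V\) meet in the closure of \(Z'\). Hence, for \(D\in V\cap\Pic^n(C)\),
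\[
\nu(D)\leq[k:\Q]\,h_{K_{V'}}(\beta^{-1}D)+O(1).
\]
The pullback of an ample class under \(\beta\) is big. So by (V) the right side is at most \(\frac\epsilon2\hat h(D)+O(1)\) on a dense open subset of \(V\). The counterexamples in that subset have bounded height and are finite in number, contrary to their density. This proves \eqref{eq:gcd}.

Let \(y\) be a geometric point of a point \(x\) of degree \(n\). Then
\[
\hat h([x])\leq n^2\hat h(y)\ll \max(h_{K_C}(y),1)\ll\log|\Disc\kk(x)|+1,
\]
where the last step is (V) on \(C\) with \(H=K_C\) and \(\epsilon=1/2\). Combining this with \eqref{eq:gcd} and absorbing the places of \(S\) into the constant gives (2).\qed

\subsection{Sharpness}\label{sec:sharp}
We use the following case of \cite[Theorem 4.1]{VV}. Suppose that \(\deg D\geq2g+1\), that \(v\notin S\), and that the reduction of \(D\) is linearly equivalent to an effective divisor whose support consists of \(s<\#\F_v\) points of \(\mathcal C(\F_v)\). Then \(|D|\) contains a closed point \(x\) with \(r_v(x)=s\).

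\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose \(D\in Z_{n,r}\cap\Pic(C)\), say \(D\sim\sum e_iy_i\). The cited result applies to \(D\) at almost every place that splits completely in a field of definition of the \(y_i\). Thus \(n\in N_r\) implies \(\rho(n)\leq r\). For \(\be\in\Z_{>0}^g\), the map \([\be]\) has surjective differential at a general point, so \(Z_{n,g}=\Pic^n_C\) and \(\rho(n)\leq g\).

In rank \(0\), the proof of Theorem~\ref{thm:main}(1) shows conversely that \(n\notin N_r\) implies \(\rho(n)>r\). So \(\rho(n)=\min\{r:n\in N_r\}\), and (1) follows from Theorem~\ref{thm:degrees} for \(r<g\).

In case (2), \(C\) is an ample divisor on \(\Pic^1_C\simeq J\), and \(\Pic^1(C)\) is infinite. The complement of an ample divisor in an abelian variety has finitely many \(S'\)-integral points for every finite set \(S'\) \cite[Corollary 6.2]{Fal91}. So for infinitely many \(v\), some \(D\in\Pic^1(C)\) reduces to a point of \(\mathcal C(\F_v)\). Apply the cited result to \(nD\).
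\end{proof}

Over a \(p\)-adic field, retraction onto the metric dual graph of a semistable model induces a homomorphism from the geometric Picard group of the curve to the Picard group of the graph \cite{Baker}. We use this in the next example and in Section~\ref{sec:pointed}.

\begin{example}
Let \(g\geq3\) be odd and let \(p\) be an odd prime. Let \(a,b\in\Z[x]\) be monic of degrees \(g\) and \(2\), both irreducible modulo \(p\). The curve
\[
C\colon y^2=p\,(a(x)^2-p^2)\,b(x)
\]
has genus \(g\) and index \(1\). Over \(\Q_p(\sqrt p)\) it reduces to \(y^2=a^2b\), so the dual graph is a wedge of \(g\) circles. We get a homomorphism \(\Pic(C_{\overline\Q_p})\to(\R/\Z)^g\) under which each point has at most one nonzero coordinate. The Galois group permutes the circles transitively, and an inertia element negating \(\sqrt p\) reflects each of them.

Take a closed point of \(C_{\Q_p}\) of degree \(N\). If it retracts to the midpoints of the circles, each coordinate of its image is \(N/(2g)\equiv N/2\). If it retracts to other points away from the vertex, the reflection pairs them off, so \(N\) is even and the image is \(0\). If it retracts to the vertex, then either \(x\) reduces to a root of \(b\) or the ramification index is even. Again \(N\) is even and the image is \(0\).

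So every rational divisor of odd degree maps to \((\frac12,\dots,\frac12)\), and any equivalent divisor has at least \(g\) points in its support. Thus Theorem~\ref{thm:main}(1) holds for \(C\), unconditionally, with \(r=g-1\) and \(m=2\).
\end{example}

\section{Cyclic points in positive rank}\label{sec:cyclic}

Fix a prime \(\ell\), and let \(G=\Z/\ell\Z\) permute the factors of \(C^\ell\) cyclically. Put \(X=C^\ell/G\), and let \(T\colon X\to\Pic^\ell_C\) be induced by the sum. Ordering the conjugates of a cyclic point \(x\) of degree \(\ell\) by a generator of the Galois group gives a point \(\xi_x\in X(k)\). It determines \(x\), and \(T(\xi_x)=[x]\). The action of \(G\) is free off the diagonal, so \(C^\ell\to X\) is \'etale outside \(T^{-1}(\ell C)\).

\begin{prop}[uses (BL)]\label{prop:cover}
Suppose that infinitely many cyclic points \(x\) of degree \(\ell\) have \([x]\notin\ell C\). Then the following exist over \(k\):
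\begin{itemize}
\item an abelian variety \(B\) of positive rank and a finite morphism \(T\colon B\to\Pic^\ell_C\);
\item a normal, geometrically integral \(G\)-cover \(\phi\colon Y\to B\) whose branch locus is a nonempty divisor contained in \(T^{-1}(\ell C)\);
\item a nonconstant \(G\)-equivariant rational map \(Y\dashrightarrow C^\ell\) whose coordinates sum to \(T\circ\phi\).
\end{itemize}
Moreover, either \(\dim B=1\) or \(\dim B=g=2\).
\end{prop}

We write \(f\colon Y\dashrightarrow C\) for the first coordinate. It is dominant, by equivariance.

\subsection{Reduction to covers of abelian varieties}
The geometric part of the next lemma is a standard use of the Iitaka fibration; compare \cite{Kawamata,BC}.

\begin{lemma}[uses (BL)]\label{lem:Iitaka}
Let \(V/k\) be a smooth projective variety with \(V(k)\) Zariski dense, and let \(T\colon V\to A\) be a morphism to an abelian variety. Suppose there is a dense open \(U\subset V\) such that every subvariety of \(V_\CC\) that meets \(U\) and is mapped to a point by \(T\) is of general type. Then \(V\) is \(k\)-birational to an abelian variety, and \(T\) is generically finite onto its image.
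\end{lemma}

\begin{proof}
Kodaira dimension is subadditive for fibrations with general fiber of general type \cite{Kollar}. It is nonnegative for varieties that are finite over a subvariety of \(A\). Applying this to the Stein factorization of \(T|_F\), we find that every subvariety \(F\subset V_\CC\) meeting \(U\) satisfies
\[
\kappa(F)\geq\dim F-\dim T(F).
\]
In particular \(\kappa(V)\geq0\). After blowing up, let \(V\to Z\) be the Iitaka fibration, and let \(F\) be its geometric generic fiber. Since \(\kappa(F)=0\), the map \(T|_F\) is generically finite. By Kawamata's theorem \cite[Theorem 1]{Kawamata}, \(F\to\Alb F\) is surjective with connected fibers, so it is birational. Thus \(T(F)\) is a translate of an abelian subvariety \(A_0\), which is necessarily defined over \(\kbar\).

Choose a homomorphism \(A_\kbar\to A_0\) that restricts to an isogeny on \(A_0\). Let \(N\) be the degree of the resulting \'etale cover \(\Alb F\to A_0\). Let \(V'\) be a connected component of the pullback of \([N]\colon A_0\to A_0\) to \(V_\kbar\). As \([N]\) factors through \(\Alb F\), each component of the preimage of \(F\) in \(V'\) maps birationally to \(A_0\). So if \(V'\to Z'\to Z\) is the Stein factorization, then \(V'\to Z'\times A_0\) is birational. Therefore
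\[
\kappa(Z')=\kappa(V')=\kappa(V)=\dim Z'.
\]
By the Chevalley--Weil theorem, \(V'\), and hence \(Z'\), has a dense set of points over some number field. By (BL), \(Z'\) is a point. So \(F\) is all of \(V\), and the Albanese map based at a \(k\)-point is birational.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let \(V\) be a positive-dimensional component of the Zariski closure of the given \(\xi_x\). It is geometrically integral, and \(T(V)\not\subset\ell C\). For \(D\notin\ell C\), each subvariety of \(T^{-1}(D)\) has a finite \'etale cover contained in \(C^\ell\), so it is of general type. Apply Lemma~\ref{lem:Iitaka} to a resolution of \(V\). We find that \(V\) is birational to an abelian variety \(B\) of positive rank, on which \(T\) is a translate of a homomorphism with finite kernel.

The preimage \(\widetilde V\subset C^\ell\) of \(V\) is geometrically irreducible. Otherwise it has \(\ell\) geometric components, each birational to \(V\) and all defined over one number field \(K\). Then infinitely many of our points \(x\) would come from \(C(K)\), contrary to Faltings's theorem. Let \(Y\) be the normalization of \(B\) in \(k(\widetilde V)\).

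The map \(B\dashrightarrow X\) is defined in codimension \(1\). By purity, the branch locus of \(Y\to B\) is thus a divisor contained in \(T^{-1}(\ell C)\). It is nonempty, since no abelian variety dominates \(C\). As \(T\) is finite, \(\dim B\leq2\). If \(\dim B=2\), then the coset \(T(B)\) contains \(\ell C\), which forces \(g=2\).
\end{proof}

\subsection{Covers of abelian surfaces}
The proof of the next lemma is a torsion packet argument of the kind found in \cite{BP}.

\begin{lemma}\label{lem:nodal}
If \(g=2\) and \(\ell\) is a large prime, then \(\ell C\) is a nodal curve with normalization \(C\).
\end{lemma}

\begin{proof}
Write \(y^*\) for the hyperelliptic conjugate of \(y\). The map \([\ell]\colon C\to\Pic^\ell_C\) is unramified, and its tangent direction at \(y\) is the canonical image of \(y\). So two branches that meet tangentially come from points \(y\neq y^*\) for which \(y-y^*=2y-K_C\) has order \(\ell\). The Manin--Mumford theorem excludes this for large \(\ell\).

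It remains to exclude triple points. Define \(\alpha\colon C^3\to J^2\) by \(\alpha(y_1,y_2,y_3)=(y_1-y_2,y_1-y_3)\), and let \(U\) be the set of triples of distinct points. Then \(\alpha(U)\) is the open subset of \(\alpha(C^3)\) where the two coordinates are nonzero and distinct.

The map \(\alpha\) is injective on \(U\). Indeed, if \(\alpha(y)=\alpha(y')\) and \(y\neq y'\), then \(y_1\neq y_1'\). For \(i=2,3\) the divisors \(y_1+y_i'\) and \(y_1'+y_i\) are then distinct and linearly equivalent, hence canonical. This gives \(y_2=(y_1')^*=y_3\), which is false.

A coset in \(\alpha(C^3)\) that meets \(\alpha(U)\) is therefore birational to a subvariety of \(C^3\), and so is a point. By Manin--Mumford, \(\alpha(U)\) contains finitely many torsion points. For large \(\ell\), none has order \(\ell\).
\end{proof}

\begin{prop}\label{prop:surface}
For large \(\ell\), there is no cover as in Proposition~\ref{prop:cover} with \(\dim B=g=2\).
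\end{prop}

\begin{proof}
Work over \(\CC\). The map \(T\) is \'etale. So \(\Delta=T^{-1}(\ell C)\) is nodal, and each component \(\Delta_i\) has geometric genus \(g_i\geq2\). If \(\Delta_i\) has \(\nu_i\) nodes, adjunction gives \(\Delta_i^2-2\nu_i=2g_i-2>0\).

Nori proved that if a nodal curve \(\Delta\) on a smooth projective surface \(B\) satisfies \(\Delta_i^2>2\nu_i\) for all \(i\), then the kernel of \(\pi_1(B\smallsetminus\Delta)\to\pi_1(B)\) is abelian \cite[Proposition 3.27]{Nori}. Hence the \'etale cover \(Y^\circ=\phi^{-1}(B\smallsetminus\Delta)\) has solvable fundamental group. But \(f\) extends to a dominant morphism from the smooth variety \(Y^\circ\) to \(C\), so \(\pi_1(Y^\circ)\) maps onto a finite index subgroup of \(\pi_1(C)\). No such subgroup is solvable.
\end{proof}

\subsection{Fields of division points}
For an elliptic curve \(E\) over a number field \(K\), a \emph{division point} is a point of \(E(\overline K)\) with a positive multiple in \(E(K)\). When \(\dim B=1\), the branch points of \(\phi\) will turn out to be division points. We need two facts about their fields of definition.

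\begin{lemma}\label{lem:nonCM}
For each \(c\geq1\) there is an \(\ell_0\) with the following property. If the image of \(\Gal_K\) in \(\operatorname{Aut}(E_{\rm tors})=\GL_2(\widehat\Z)\) has index at most \(c\), and \(z\) is a division point, then \(\zeta_\ell\notin K(z)\) for all primes \(\ell>\ell_0\).
\end{lemma}

\begin{proof}
The image contains all \(a\)th powers, where \(a=c!\). Choose \(\mu\in\widehat\Z^\times\) whose \(2\)-adic component is \(5\) and whose \(p\)-adic component topologically generates \(\Z_p^\times\) for each odd \(p\). Then \((\mu^a-1)\widehat\Z=M\widehat\Z\) for a positive integer \(M\) depending only on \(c\). Put \(\ell_0=aM+1\), and let \(\ell>\ell_0\).

Choose a multiple \(N\) of \(\ell\) with \(Nz\in E(K)\). Taking \(z\) as origin, \(\Gal_K\) acts on \(z+E[N]\) through a group \(\mathcal G\) of affine maps \((\alpha,b)\colon u\mapsto\alpha u+b\). Let \(\mathcal N\subset E[N]\) be its subgroup of translations.

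The group \(\mathcal G\) contains some \((\mu^a,w)\). Choose \(\alpha_0\in\GL_2(\Z_\ell)\subset\GL_2(\widehat\Z)\) that fixes \(w\) and whose determinant is a primitive root modulo \(\ell\). Put \(\alpha=\alpha_0^a\), and choose \(h=(\alpha,b)\in\mathcal G\). The commutator of \((\mu^a,w)\) and \(h\) is translation by \((\mu^a-1)b\), so \(Mb\in\mathcal N\).

Write \(b=b'+b''\), where \(b'\) has \(\ell\)-power order and \(b''\) has order prime to \(\ell\). Then \(b'\in\mathcal N\), \(Mb''\in\mathcal N\) and \(\alpha b''=b''\). Since \(\mathcal N\) is stable under \(\alpha\), the translation part \(\sum_{i<M}\alpha^ib\) of \(h^M\) lies in \(\mathcal N\). So \((\alpha^M,0)\in\mathcal G\). A Galois element inducing it fixes \(z\), and acts on \(\zeta_\ell\) through \((\det\alpha_0)^{aM}\not\equiv1\pmod\ell\).
\end{proof}

Division fields of a curve with complex multiplication may contain \(\zeta_\ell\), so for such curves we need a substitute.

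\begin{lemma}\label{lem:CM}
Let \(E/K\) have complex multiplication defined over \(K\) and good reduction everywhere. Let \(K_\infty\) be the field generated over \(K\) by all division points. Let \(A/K\) be a semistable abelian variety with \(\Hom_{\overline K}(E,A)=0\). Then for large \(\ell\), the group \(\Gal_{K_\infty}\) acts nontrivially on every nonzero \(\Gal_K\)-subquotient \(W\) of \(A[\ell]\).
\end{lemma}

\begin{proof}
For each prime \(p\), let \(L_p\) be generated over \(K\) by the points with a \(p\)-power multiple in \(E(K)\). Then \(L_p/K\) is unramified outside \(p\), and \(L_p/K(E[p])\) is pro-\(p\). The field \(K_\infty\) is the compositum of the \(L_p\), and it is metabelian over \(K\).

Suppose that \(K(W)\subset K_\infty\). Let \(v\mid p\) be one of the finitely many bad places of \(A\), and take \(\ell>p+1\). Inertia at \(v\) acts unipotently on \(W\). It also acts through its image in \(\Gal(L_p/K)\), whose order is prime to \(\ell\). So it acts trivially, and \(K(W)L_\ell/K\) is unramified outside \(\ell\).

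Let \(L'\) be the compositum of the \(L_p\) with \(p\neq\ell\), which is unramified above \(\ell\). By Galois theory \(K(W)L_\ell=L_\ell L''\), where \(L''=K(W)L_\ell\cap L'\). The extension \(L''/K\) is metabelian and unramified everywhere. So it lies in the second Hilbert class field \(K'\) of \(K\), which does not depend on \(\ell\). Thus \(\Gal_{K'}\) acts on \(W\) through \(\Gal(K'L_\ell/K')\).

A normal pro-\(\ell\) subgroup acts trivially on an irreducible module in characteristic \(\ell\). So an irreducible \(\Gal_{K'}\)-constituent of \(W\otimes\overline\F_\ell\) factors through \(\Gal(K'(E[\ell])/K')\). For large \(\ell\) we have \(E[\ell]\otimes\overline\F_\ell=\theta_1\oplus\theta_2\) for two characters \(\theta_i\), and the constituent is a character \(\psi=\theta_1^a\theta_2^b\).

Take \(\ell\) unramified in \(K'\) and prime to the bad places of \(A\). By Raynaud's theorem \cite[Corollaire 3.4.4]{Raynaud}, the restriction of \(\psi\) to an inertia group above \(\ell\) is a product of distinct fundamental characters of some level. If \(\ell\) splits in the CM field, the \(\theta_i\) take values in \(\F_\ell^\times\). For each \(i\) there is then a place above \(\ell\) at which \(\theta_i\) is cyclotomic on inertia and the other character is unramified. If \(\ell\) is inert, then \(\theta_2=\theta_1^\ell\), and these characters restrict to the two fundamental characters of level \(2\). In both cases it follows that
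\[
\psi\in\{1,\ \theta_1\theta_2,\ \theta_1,\ \theta_2\}.
\]
The first two possibilities force \(\ell\mid\#A(\F_v)\) for a fixed good place \(v\) of \(K'\), which bounds \(\ell\). The last two are impossible for large \(\ell\) by the theorem of Faltings and Zarhin \cite{Zarhin}: the module \(A[\ell]\) is then semisimple, and \(\Hom_{\Gal_{K'}}(E[\ell],A[\ell])=\Hom_{K'}(E,A)\otimes\F_\ell=0\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cyclic}}
By Corollary~\ref{cor:finite}(1) and Propositions~\ref{prop:cover} and~\ref{prop:surface}, it suffices to exclude, for large \(\ell\), a cover \(\phi\colon Y\to E\) as in Proposition~\ref{prop:cover} with \(B=E\) an elliptic curve.

Write \(T(z)=D+\tau(z)\), where \(D\in\Pic_C^\ell(k)\) and \(\tau\) is a \(k\)-isogeny onto an elliptic curve \(E_1\subset J\) of positive rank. By Shafarevich's theorem, \(E\) lies in a finite set of isomorphism classes independent of \(\ell\). We may therefore fix \(E\).

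Let \(Q\in Y(\kbar)\) be a ramification point, and put \(z_Q=\phi(Q)\). As \(G\) fixes \(Q\),
\begin{equation}\label{eq:branch}
\ell f(Q)=D+\tau(z_Q).
\end{equation}
So \(z_Q\) is a division point over any number field containing \(k(f(Q))\). Since \(Q\) is the only point above \(z_Q\), we have \(k(Q)=k(z_Q)\). The group \(G\) acts faithfully and \(k(Q)\)-linearly on the tangent line at \(Q\), so
\begin{equation}\label{eq:zeta}
\zeta_\ell\in k(z_Q).
\end{equation}
(This is a case of the branch cycle lemma \cite{Fried}.) We distinguish three cases.

\emph{Case 1: \(g\geq3\), and \(E\) has no complex multiplication.} By \eqref{eq:branch}, \(f(Q)\) lies in the finite set \(\mathcal F\) of Corollary~\ref{cor:finite}. Let \(K\) be a field of definition of its points. By Serre's open image theorem \cite{Serre}, Lemma~\ref{lem:nonCM} applies over \(K\). It contradicts \eqref{eq:zeta} for large \(\ell\).

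\emph{Case 2: \(g\geq3\), and \(E\) has complex multiplication.} As \(C\) is not exceptional, there is a nonzero abelian subvariety \(A\subset J_\kbar\) with \(\Hom_\kbar(E,A)=0\). Fix \(K\) so that the points of \(\mathcal F\) are rational and the hypotheses of Lemma~\ref{lem:CM} hold. Then all ramification points \(Q\) are defined over \(K_\infty\).

Let \(A'=\sum_{\sigma\in G}\sigma^*f^*A\subset\Pic^0_Y\), and let \(W\) be the group of \(G\)-invariants in \(A'[\ell]\). It is a nonzero \(\Gal_K\)-module, because \(A'\neq0\) and \(G\) is an \(\ell\)-group. Since \(A'\) is a quotient of \(A^\ell\), the composition factors of \(W\) occur in \(A[\ell]\).

Let \(w\in W\). By Hilbert's Theorem 90 and the vanishing of \(H^2(G,\kbar^\times)\), the class \(w\) contains a \(G\)-invariant divisor, say \(\phi^*\Delta+\sum m_QQ\). Let \(z\in E(\kbar)\) be the sum of the points of \(\Delta\). Applying \(\phi_*\) shows that \(\ell z+\sum m_Qz_Q\) is torsion, so \(z\) is a division point. Hence the class of \(\Delta\), and with it \(w\), is defined over \(K_\infty\). This contradicts Lemma~\ref{lem:CM} for large \(\ell\).

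\emph{Case 3: \(g=2\).} As \(C\) is not exceptional, \(E_1\) and \(E_2=J/E_1\) have no complex multiplication and are not isogenous over \(\kbar\). In particular there are at most two choices of \(E_1\). Let \(\pi\colon\Pic_C\to E_2\) be \(j\) followed by the projection. Put \(K=k(f(Q))\) and \(w=\pi(f(Q))\). Then \([K:k(w)]\leq\deg\pi|_C\), and \(\ell w\in E_2(k)\) by \eqref{eq:branch}.

Let \(\mathcal G'\triangleleft\mathcal G\) be the images of \(\Gal_{k(E_{\rm tors})}\) and \(\Gal_k\) in the affine group of \(w+E_2[\ell]\). By Serre's theorem on pairs of elliptic curves \cite[Th\'eor\`eme 6]{Serre} and Faltings's isogeny theorem, the linear part of \(\mathcal G'\) is \(\SL_2(\F_\ell)\) for large \(\ell\). Take \(\gamma\in\mathcal G'\) with linear part \(-1\). Its commutators with elements of \(\mathcal G\) are translations lying in \(\mathcal G'\). If one is nonzero, then \(\mathcal G'\) contains all translations. Otherwise \(\mathcal G\) fixes the unique fixed point of \(\gamma\), and \(\mathcal G'\) is transitive on the remaining points.

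In either case \(\mathcal G\) and \(\mathcal G'\) have the same orbits. So \(\Gal_{k(w)}\) has the same image in \(\operatorname{Aut}(E_{\rm tors})\) as \(\Gal_k\). The index of the image of \(\Gal_K\) is therefore bounded independently of \(\ell\), and Lemma~\ref{lem:nonCM} contradicts \eqref{eq:zeta} for large \(\ell\).\qed

\section{Curves with rational points}\label{sec:pointed}

We keep the notation \(G\), \(X\) and \(T\colon X\to\Pic^\ell_C\). In this section we deduce Theorem~\ref{thm:pointed} from an unconditional geometric statement.

\begin{theorem}\label{thm:gentype}
Let \(K/\Q_p\) be finite, and let \(\mathcal C/\OO_K\) be a split regular semistable model of a nice curve \(C/K\), with component group \(\Phi\). Suppose that two components \(C_1,C_2\) of the special fiber lie on a common cycle of the dual graph, and that their normalizations have \(p\)-rank at least \(2\). If \(\ell\nmid\#\Phi\), then every subvariety of every fiber of \(T\) over \(\overline K\) is of general type.
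\end{theorem}

In particular, no cyclic cover of \(\mathbb P^1\) of such a degree \(\ell\) dominates \(C_{\overline K}\).

\subsection{A lower bound for the geometric genus}
We write \(p_g(V)\) for the geometric genus of a resolution of \(V\).

\begin{lemma}\label{lem:pg}
Let \(\mathcal V\) be an integral, flat, projective \(\OO_K\)-scheme whose generic fiber \(V\) is geometrically integral of dimension \(t\geq1\). Let \(C_0\) be a nice curve of \(p\)-rank \(s\) over the residue field. If a geometrically irreducible component \(W\) of the special fiber has a dominant rational map to \(C_0^t\), then \(p_g(V)\geq s^t\).
\end{lemma}

\begin{proof}
After blowups whose centers miss the generic point of \(W\), we may assume that \(V\) is smooth and that \(W\to C_0^t\) is a morphism. Let \(\mathcal V_0\) be the special fiber. Write \(H^t\) for geometric \'etale cohomology with coefficients in \(\Q_p\). Then \(\dim H^t(C_0^t)=s^t\).

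A proper scheme of dimension \(t\) over \(\overline\F_p\) has \(p\)-cohomological dimension at most \(t\) \cite[Expos\'e X, \S5]{SGA4}. So restriction \(H^t(\mathcal V_0)\to H^t(W)\) is surjective. Choose classes \(c_1,\dots,c_{s^t}\in H^t(\mathcal V_0)\) that restrict on \(W\) to the pullbacks of a basis of \(H^t(C_0^t)\).

By \cite[Theorem 6.5]{deJong} there is an alteration \(\mathcal V'\to\mathcal V\) that is projective and strictly semistable over the integers of a finite extension of \(K\). Let \(V'\) and \(\mathcal V_0'\) be its fibers. Some component \(W'\) of \(\mathcal V'_0\), which is smooth and projective, maps onto \(W\). Pullback \(H^t(C_0^t)\to H^t(W')\) is injective. Indeed, these groups are the slope \(0\) parts of rational crystalline cohomology, on which pullback is injective by Poincar\'e duality. So the \(c_i\) remain independent in \(H^t(\mathcal V_0')\).

For a proper semistable scheme, the specialization map \(H^t(\mathcal V'_0)\to H^t(V')\) is an isomorphism onto the inertia invariants \cite[Proposition 1.1 and Theorem 1.1]{Wu}. By functoriality, the specializations of the \(c_i\) in \(H^t(V)\) are therefore independent. So \(H^t(V)\) has an unramified subrepresentation of dimension at least \(s^t\). Such a representation has Hodge--Tate weight \(0\), and the multiplicity of this weight in \(H^t(V)\) is \(h^t(V,\OO_V)=p_g(V)\).
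\end{proof}

\subsection{Proofs of Theorems~\ref{thm:gentype} and~\ref{thm:pointed}}

\begin{proof}[Proof of Theorem~\ref{thm:gentype}]
Let \(\gamma_1,\gamma_2\) be the classes of the two vertices in the Picard group of the metric dual graph. Their difference lies in the finite subgroup \(\Phi\), and it is nonzero. Indeed, if a piecewise linear function had the difference of the vertices as its divisor, the set where it is maximal would contain exactly one of them and be joined to the rest of the graph by a single edge. This is impossible for vertices on a common cycle.

Hence \(\ell\gamma_1\neq\ell\gamma_2\). Given \(D\in\Pic^\ell_C(\overline K)\), we may thus assume that \(D\) does not specialize to \(\ell\gamma_1\).

Let \(V\subset T^{-1}(D)\) be a subvariety of dimension \(t\geq1\), and let \(\widetilde V\) be a component of its preimage in \(C^\ell\). Choose \(t\) coordinates such that the projection \(\widetilde V\to C^t\) is surjective. After extending \(K\), let \(\widetilde{\mathcal V}\) be the closure of \(\widetilde V\) in \(\mathcal C^\ell\). It maps onto \(\mathcal C^t\). So some component \(\widetilde W\) of its special fiber, which we may take geometrically irreducible, maps onto \(C_1^t\).

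We claim that \(\widetilde W\) is not \(G\)-stable. If it were, all \(\ell\) projections would map it onto \(C_1\). A general closed point of \(\widetilde W\) would then have all its coordinates on \(C_1\) and away from the nodes. By flatness it lifts to a point of \(\widetilde V(\overline K)\), whose coordinates sum to \(D\). So \(D\) would specialize to \(\ell\gamma_1\), a contradiction.

As \(\ell\) is prime, the generic point of \(\widetilde W\) has trivial stabilizer. Therefore \(\widetilde W\) maps birationally onto its image \(W\) in \(\mathcal C^\ell/G\). This \(W\) is a component of the special fiber of the closure of \(V\), and it dominates \(C_1^t\). By Lemma~\ref{lem:pg}, \(p_g(V)\geq2\).

So every positive-dimensional subvariety of \(T^{-1}(D)\) has positive Kodaira dimension. A very general fiber of the Iitaka fibration of \(V\) has Kodaira dimension \(0\) and is birational to a subvariety of \(V\). It is therefore a point, and \(V\) is of general type.
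\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointed}]
The hypothesis implies that \(g\geq5\) and that \(J\) does not have potentially good reduction. So \(C\) is not exceptional. By Theorem~\ref{thm:cyclic}, for large \(\ell\) all but finitely many \(\xi_x\) lie in the finitely many fibers \(T^{-1}(\ell P)\) with \(P\in C(k)\). By Theorem~\ref{thm:gentype} and (BL), the Zariski closure of the \(k\)-points of such a fiber has no component of positive dimension.
\end{proof}

\begin{example}\label{ex:pointed}
Let \(g\geq5\), and let \(p\equiv1\pmod{6(g-2)}\) be prime. The genus \(g\) curve
\[
y^2=(x^{2g-4}-1)(x^6-p^6)
\]
has rational points. Its stable reduction at \(p\) consists of the curves \(y^2=x^{2g-4}-1\) and \(y^2=1-u^6\), meeting in two points. They have genera \(g-3\) and \(2\). Both are ordinary, being quotients of Fermat curves whose degree divides \(p-1\). So Theorem~\ref{thm:pointed} applies over every number field. It also applies to \(y^2=F(x)\) for every \(F\) of degree \(2g+2\) that is \(p\)-adically close enough to the displayed polynomial.
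\end{example}

\end{document}
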